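\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\monus}{\mathbin{\dot{-}}}

\begin{document}

\title[Generic computability and a diagonal function]{Generic computability,
asymptotic density, and a diagonal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Jockusch and Schupp proved that some c.e.~set of density $1$ has no
  computable subset of density $1$, and that some generically
  computable c.e.~set is not coarsely computable.  We obtain both
  results from one partial computable function, defined by an explicit
  formula.  Its domain is the first set, and the set on which it takes
  the value $1$ is the second.  The proof is a direct diagonal
  argument, with no restraints and no construction in stages.
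\end{abstract}

\maketitle

\section{Introduction}

An unsolvable problem may still have an algorithm which handles nearly
all of its instances.  Kapovich, Myasnikov, Schupp and Shpilrain
\cite{KMSS} made this idea precise for decision problems in group
theory, and Jockusch and Schupp \cite{JS} developed it for sets of
natural numbers.  The exceptional instances may be those on which the
algorithm is silent or those on which it is wrong, and so there are two
notions to compare.

\begin{defn}
  For $S \subseteq \omega$ and $n > 0$, put
  $\rho_n(S) = |S \cap [0,n)|/n$.  The \emph{upper density} of $S$ is
  $\limsup_n \rho_n(S)$, and its \emph{density} is $\lim_n \rho_n(S)$
  when there is such a limit.
\end{defn}

\begin{defn}
  We call $S$ \emph{generically computable} if its characteristic
  function extends a partial computable function whose domain has
  density $1$.  We call $S$ \emph{coarsely computable} if
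  $S \triangle C$ has density $0$ for some computable set $C$.
\end{defn}

If an algorithm halts on a set of density $1$, can we always confine it
to a \emph{computable} set of density $1$ on which it halts?  The main
theorem of \cite{JS}, Theorem 2.22, says that we cannot: there is a
c.e.~(computably enumerable) set of density $1$ with no computable
subset of density $1$.  Its proof excludes co-c.e.~subsets as well.  A
companion result, Theorem 2.26 of \cite{JS}, gives a c.e.~set which is
generically but not coarsely computable.

Jockusch and Schupp prove each of these results by a construction in
stages.  For every index $e$, they restrain a finite set of witnesses
while enumerating larger numbers.  When the $e$-th machine has responded
on the witnesses, they release them and move the restraint far enough to
protect a new set.  Downey, Jockusch and Schupp \cite{DJS} added
permitting to this strategy to obtain the first result in every nonlow
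c.e.~degree.  With Astor, they also built a c.e.~set of density $1$
whose subsets of density $1$ are all high.  See \cite{Survey} for a
survey.

We show that no such construction is needed.  We fix all the blocks of
witnesses in advance, and diagonalize on the $n$-th block for $e$
exactly when the $e$-th machine makes progress toward totality at time
$n$.  A total function is then defeated on infinitely many blocks,
while a nontotal one can spoil only finitely many.  What we do on one
block never depends on what has happened on another, so the whole
definition is a formula with two cases.

The ingredients are not new.  The sets $R_e$ below, their use for
diagonalization, and the idea of obtaining density $1$ by covering
almost all of each $R_e$ come from \cite{JS}.  The expression
$1 \monus \Phi_e(x)$ comes from the classical example of a partial
computable function with no total computable extension, and the sets
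$T_e$ are the standard $\Pi^0_2$ description of totality (see
\cite{Soare}).  It is noted in \cite{DJS} that the second of the two
results implies the first.  Our contribution is to replace the moving
restraint by the test ``$n \in T_e$''.

Section 2 contains the complete proof of both results.  In Section 3,
which is not needed for that proof, we use the same blocks to shorten
the two extensions from \cite{DJS} mentioned above.

\section{A diagonal function with domain of density $1$}

We write $\Phi_e$ for the partial function computed by the $e$-th Turing
machine.  As usual, $1 \monus y$ is $1$ if $y = 0$ and is $0$ otherwise,
so that $1 \monus y \neq y$ for all $y$.

\begin{defn}
  Let $R_e$ be the set of odd multiples of $2^e$, and let
  \[ R_{e,n} = R_e \cap [2^n, 2^{n+1}). \]
\end{defn}

Each positive integer lies in exactly one block $R_{e,n}$.  Since $R_e$
is a residue class modulo $2^{e+1}$, for $n > e$ the block $R_{e,n}$
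has $2^{n-e-1}$ elements.  It thus makes up the fraction $2^{-e-2}$ of
the numbers below $2^{n+1}$.

\begin{thm}\label{diag}
  There is a $\{0,1\}$-valued partial computable function $\Psi$ whose
  domain has density $1$ and such that, for every total computable
  function $f$, the set $\{x : \Psi(x)\!\downarrow\, \neq f(x)\}$ has
  positive upper density.
\end{thm}

\begin{proof}
  Run the $e$-th machine on the inputs $0, 1, 2, \dots$, starting each
  run when the previous one halts, and let $T_e$ be the set of times at
  which a run halts.  (Time is counted from the start of the first run,
  and each run takes at least one step.)  We can decide whether
  $n \in T_e$ by simulating $n$ steps, and $T_e$ is infinite exactly
  when $\Phi_e$ is total.  Put $\Psi(0) = 0$ and, for $x \in R_{e,n}$,
  put
  \[
    \Psi(x) =
    \begin{cases}
      1 \monus \Phi_e(x) & \text{if } n \in T_e, \\
      0                  & \text{if } n \notin T_e.
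    \end{cases}
  \]
  This is a partial computable function, which diverges only when
  $n \in T_e$ and $\Phi_e(x)$ diverges.

  Either $\Phi_e$ is total or $T_e$ is finite, and in both cases $\Psi$
  diverges at only finitely many points of $R_e$.  Hence, for each $k$,
  all but finitely many of the points where $\Psi$ diverges are
  multiples of $2^k$.  These points therefore have upper density at most
  $2^{-k}$ for every $k$, so the domain of $\Psi$ has density $1$.

  If $f = \Phi_e$ is total, then $\Psi$ converges and differs from $f$
  throughout $R_{e,n}$ for each of the infinitely many $n \in T_e$.  So
  the set of disagreements has upper density at least $2^{-e-2}$.
\end{proof}

The two theorems of Jockusch and Schupp can now be read off from $\Psi$.

\begin{cor}[\cite{JS}, Theorem 2.22]\label{nosubset}
  Some c.e.~set $A$ of density $1$ has no computable subset of density
  $1$, and indeed no co-c.e.~subset of density $1$.
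\end{cor}

\begin{proof}
  Let $A$ be the domain of $\Psi$, and let $C \subseteq A$ be co-c.e.
  Given $x$, wait until $\Psi(x)$ converges or $x$ is enumerated into
  the complement $\overline{C}$.  Put $f(x) = \Psi(x)$ if the former
  happens first, and $f(x) = 0$ otherwise.  Then $f$ is total and
  computable, and it agrees with $\Psi$ on $C$.  By Theorem \ref{diag},
  $\overline{C}$ has positive upper density.
\end{proof}

\begin{cor}[\cite{JS}, Theorem 2.26]
  Some c.e.~set $B$ is generically computable without being coarsely
  computable.
\end{cor}

\begin{proof}
  The c.e.~set $B = \Psi^{-1}(1)$ is generically computed by $\Psi$.
  If $C$ is computable, then $B \triangle C$ contains every point at
  which $\Psi$ converges and differs from the characteristic function
  of $C$.  So $B \triangle C$ has positive upper density.
\end{proof}

\section{Further results}

Fixed blocks also remove the need for the permitting construction of
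\cite{DJS}.  We take from Section 3 of that paper the observation that
the jump $C'$ of a set $C$ of density $1$ can locate a point beyond
which $C$ stays dense.

\begin{thm}\label{jump}
  For every c.e.~set $D$ there is a c.e.~set $A \equiv_T D$ of density
  $1$ such that $D' \leq_T C'$ whenever $C \subseteq A$ has density $1$.
\end{thm}

\begin{proof}
  Let $\{D_n\}$ be a computable enumeration of $D$.  By the
  \emph{$(e,n)$-computation} we mean the run of the $e$-th oracle
  machine on input $e$ with oracle $D_n$, provided that it halts within
  $n$ steps.  Call it \emph{correct} if all of its oracle answers agree
  with $D$.  A correct $(e,n)$-computation is also the
  $(e,m)$-computation for all $m \geq n$.  Call $(e,n)$ \emph{final} if
  $n$ is least such that there is a correct $(e,n)$-computation.  Thus
  $e \in D'$ if and only if some pair $(e,n)$ is final.

  Equivalently, $(e,n)$ is final when the $(e,n)$-computation exists,
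  is not also the $(e,n-1)$-computation (if $n > 0$), and receives no
  negative answer about an element of $D$.  The first two conditions
  are decidable, and the third is co-c.e.~and decidable from $D$.  Hence
  \[ A_0 = \omega \setminus
       \bigcup \{ R_{e,n} : (e,n) \text{ is final} \} \]
  is c.e.~and computable from $D$.  It omits at most one block of each
  $R_e$, so it has density $1$ as in the proof of Theorem \ref{diag}.

  Let $C \subseteq A_0$ have density $1$, and let $e$ be given.  Since
  $R_{e,n}$ makes up a fixed positive fraction of $[0,2^{n+1})$ for
  $n > e$, there is an $N$ such that $C$ meets $R_{e,n}$ for all
  $n \geq N$.  This condition on $N$ is $\Pi^0_1$ in $C$, so $C'$ can
  find such an $N$.  No pair $(e,n)$ with $n \geq N$ is final, and
  $\emptyset'$ decides whether any pair $(e,n)$ with $n < N$ is final.
  Thus $D' \leq_T C'$.

  Finally, let $P$ be the set of powers of $2$, and put
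  $A = (A_0 \setminus P) \cup \{2^k : k \in D\}$.  Then $A$ is c.e., has
  density $1$, and is Turing equivalent to $D$.  If $C \subseteq A$ has
  density $1$, then so does $C \setminus P \subseteq A_0$, and hence
  $D' \leq_T (C \setminus P)' \leq_T C'$.
\end{proof}

If $D$ is not low, that is, if $D' \not\leq_T \emptyset'$, then this set
$A$ has no computable subset of density $1$.  This is Theorem 4.3 of
\cite{DJS}.  If $D = \emptyset'$, then every subset $C$ of $A$ of
density $1$ satisfies $\emptyset'' \leq_T C'$, which is the highness
result obtained there with Astor.

\end{document}
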